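\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\HWA}{{\rm HWA}_{m-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of Agmon's conjecture for the polylaplacian]
{A Short Proof of Agmon's Conjecture for the Polylaplacian in Rough Domains}
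\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, Mitrea, Mitrea, and Mitrea recently used a multi-layer potential to solve the Dirichlet and Regularity
problems for $\Delta^m$ in Ahlfors regular domains whose unit normal is small in BMO. We give a simpler proof of
their theorem in its full generality. The central kernel identity reduces to the fact that $m-1$ derivatives of a
multiple of $(z\cdot\xi)^m$ are still divisible by $z\cdot\xi$. Existence then follows by iteration in the exterior
domain, and uniqueness from the analyticity of polyharmonic functions. No higher-order potential theory is assumed.
\end{abstract}

\maketitle

\section{Main Result}

S.~Agmon \cite{Ag} solved higher-order Dirichlet problems in the plane by means of multi-layer potentials, and asked
which equations in more variables can be treated in this way. A.~Andrade, D.~Mitrea, I.~Mitrea, and M.~Mitrea
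\cite{AMMM} have shown that $\Delta^m u=0$ is such an equation. Our purpose is to simplify the proof of their theorem,
which we now state. The terminology is explained in \S\S\ref{S2}--\ref{S3}.

\begin{theorem}[{\cite[Theorem~1.1]{AMMM}}]\label{main}
Let $n\geq2$ and $m\geq1$. Let $\Omega\subseteq\R^n$ be an Ahlfors regular domain with surface measure $\sigma$ and
outward unit normal $\nu$, and let $\X$ be in the hierarchy of good spaces on $\partial\Omega$. Fix $\kappa>0$ and
$x_*\in\R^n\setminus\overline\Omega$. There is $\delta\in(0,1)$, depending only on $n$, $m$, $\X$, and the Ahlfors
regularity constants, for which the following holds.

If $\|\nu\|_{\rm BMO}<\delta$, then $\Omega$ is a two-sided {\rm NTA} domain with unbounded boundary, and for each
$\dot f\in\HWA[\X]$ the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}
u\in\mathscr C^\infty(\Omega),\quad\Delta^mu=0\text{ in }\Omega,\quad\N_\kappa(\nabla^{m-1}u)\in\X,\\[2pt]
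(\partial^\gamma u)\big|^{\kappa\text{\rm-nt}}_{\partial\Omega}=f_\gamma\ \text{ for }|\gamma|\leq m-1
\end{cases}
\end{equation}
has exactly one solution. It has these properties, with constants independent of $\dot f$.
\begin{enumerate}[label=(\roman*)]
\item $\|\N_\kappa(\nabla^{m-1}u)\|_\X\leq C\|\dot f\|_{\HWA[\X]}$.

\item There is a unique $\dot g\in\HWA[\X]$ such that $u=\fD\dot g$ in $\Omega$, where
\begin{equation}\label{frakD}
\fD\dot g(x):=-\sum_{|\gamma|\leq m-1}\int_{\partial\Omega}\nu(y)\cdot
\Big\{F_\gamma(x-y)-\mathbb P_{m-2,x_*}[F_\gamma(\cdot-y)](x)\Big\}g_\gamma(y)\,d\sigma(y).
\end{equation}
Here $F_\gamma(z):=z\,k_0(z)z^\gamma/\gamma!$ with $k_0(z):=\omega_{n-1}^{-1}|z|^{-n}$, and $\mathbb P_{m-2,x_*}$ is
the Taylor polynomial of order $m-2$ at $x_*$ {\rm(}zero if $m=1${\rm)}. Also,
$\|\dot g\|_{\HWA[\X]}\leq C\|\dot f\|_{\HWA[\X]}$.

\item For $|\lambda|=m-1$ and $x\in\Omega$,
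\begin{equation}\label{key}
\partial^\lambda u(x)=\sum_{|\beta|=m-1}\int_{\partial\Omega}\nu(y)\cdot(y-x)\,k_{\lambda\beta}(x-y)g_\beta(y)\,d\sigma(y),
\end{equation}
where
\begin{equation}\label{kernel}
k_{\lambda\beta}(z):=\sum_{\mu\leq\lambda\leq\mu+\beta}\frac{m}{|\mu|+1}\binom\lambda\mu
(\partial^\mu k_0)(z)\frac{z^{\beta+\mu-\lambda}}{(\beta+\mu-\lambda)!}.
\end{equation}
These kernels are smooth in $\R^n\setminus\{0\}$, even, homogeneous of degree $-n$, and satisfy
\begin{equation}\label{props}
\Delta^m[z\,k_{\lambda\beta}(z)]=0\ \text{ for }z\neq0,\qquad
\int_{S^{n-1}}k_{\lambda\beta}\,d\mathcal H^{n-1}=\delta_{\lambda\beta}.
\end{equation}

\item $\N_\kappa(\nabla^mu)\in\X$ if and only if $\dot f\in\HWA[\X_1]$, and in that case
\begin{equation}\label{reg}
\|\N_\kappa(\nabla^{m-1}u)\|_\X+\|\N_\kappa(\nabla^mu)\|_\X\approx\|\dot f\|_{\HWA[\X_1]}.
\end{equation}
\end{enumerate}
Hence the Regularity problem, namely \eqref{DP} with $\dot f\in\HWA[\X_1]$ and the added requirement
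$\N_\kappa(\nabla^mu)\in\X$, is well posed. For such data $\dot g\in\HWA[\X_1]$ and
$\|\dot g\|_{\HWA[\X_1]}\leq C\|\dot f\|_{\HWA[\X_1]}$.
\end{theorem}

For $m=1$ this is the method of the harmonic double layer. It was carried out in $\mathscr C^1$ domains by Fabes,
Jodeit, and Rivi\`ere \cite{FJR}, and under BMO conditions on the normal in \cite{HMT,M5,GHA}. For higher-order problems
in Lipschitz domains see \cite{DKV,Ve,PV}, and for multi-layer potentials in uniformly rectifiable domains see \cite{HLM}.

The operator $\fD$, the kernels \eqref{kernel}, and the plan of exploiting the factor $\nu(y)\cdot(y-x)$ are due to
\cite{AMMM}, which contains the only earlier proof of Theorem~\ref{main} that we know. There \eqref{key} is obtained by a
long induction on $m$. The action of $\fD$ on polynomials is computed separately, and the boundary operator is inverted on
a quotient of the space of Whitney arrays. The structure and completeness of that quotient, a higher-order trace theorem,
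the operator bounds on $\X$ and $\X_1$, and a uniqueness theorem are quoted from the monograph \cite{HOPT}.

Three observations shorten this route.
\begin{itemize}
\item When arrays are paired with polynomials in an auxiliary variable $\xi$, the two sides of \eqref{key} become fluxes
of vector fields with the same divergence. Formula \eqref{kernel} is then a single application of Leibniz's rule
(Theorem~\ref{T:key}).
\item The jump of $\fD\dot g$ across the boundary is the entire array $\dot g$. So the boundary equation can be solved
by iteration in the exterior domain, where the normalization at $x_*$ leaves no polynomial ambiguity. The quotient space,
its completeness, and the computation on polynomials are not needed.
\item A solution with zero data, extended by zero, is polyharmonic in $\R^n$, and therefore vanishes. This requires
neither a Green function nor a fundamental solution of $\Delta^m$.
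\end{itemize}

We use no result from \cite{AMMM} or \cite{HOPT}. What we need about traces and about the hierarchy is proved in
\S\ref{S3}. The deep input that remains is the published theory of scalar singular integrals on flat boundaries, stated as
Theorem~\ref{T:input}. It does not involve $m$, it is already needed for the Laplacian, and \cite{AMMM} rests on it as well.

\section{Background Material}\label{S2}

An open set $\Omega\subseteq\R^n$ with boundary $\Sigma$ is an \emph{Ahlfors regular domain} if
$\sigma:=\mathcal H^{n-1}\lfloor\Sigma$ satisfies $\sigma(B(z,r))\approx r^{n-1}$ for $z\in\Sigma$ and
$0<r<\operatorname{diam}\Sigma$, and both $\Omega$ and its complement have positive upper density at $\sigma$-a.e.\ point.
The measure theoretic normal $\nu$ then exists $\sigma$-a.e. We translate so that $0\in\Sigma$, and write
\[
\Omega_+:=\Omega,\quad\Omega_-:=\R^n\setminus\overline\Omega,\quad d(x):=\operatorname{dist}(x,\Sigma),\quad
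\jb x:=1+|x|,\quad\omega_{n-1}:=\mathcal H^{n-1}(S^{n-1}).
\]
For $z\in\Sigma$ let $\Gamma_\kappa(z):=\{x\in\Omega:|x-z|<(1+\kappa)d(x)\}$ and
$\N_\kappa F(z):=\sup_{\Gamma_\kappa(z)}|F|$. Almost every $z$ is in the closure of $\Gamma_\kappa(z)$
\cite[Vol.~I, Chapter~8]{GHA}. The \emph{trace} $F|^{\kappa\text{\rm-nt}}_{\partial\Omega}$, or $F|_+$ for short, is the
limit of $F$ at $z$ within $\Gamma_\kappa(z)$, provided it exists for a.e.\ $z$. The trace from $\Omega_-$ is $F|_-$, and
$\Tr_\pm u:=\{(\partial^\gamma u)|_\pm\}_{|\gamma|\leq m-1}$.

Put $\partial_{\tau_{ij}}\varphi:=\nu_i\partial_j\varphi-\nu_j\partial_i\varphi$ for $\varphi\in\mathscr C_c^\infty(\R^n)$.
For $f,h\in L^1_{\rm loc}(\sigma)$, the equation $\partial_{\tau_{ij}}f=h$ means that
$\int f\,\partial_{\tau_{ij}}\varphi\,d\sigma=-\int h\varphi\,d\sigma$ for all such $\varphi$. Given a normed space
$\X\subseteq L^1_{\rm loc}(\sigma)$, the space $\X_1$ consists of those $f\in\X$ with every $\partial_{\tau_{ij}}f\in\X$.
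Its norm is $\|f\|_\X+\sum_{i,j}\|\partial_{\tau_{ij}}f\|_\X$.

\begin{definition}
A \emph{Whitney array} is a family $\dot f=\{f_\gamma\}_{|\gamma|\leq m-1}$ in $L^1_{\rm loc}(\sigma)$ such that
\begin{equation}\label{CC}
\partial_{\tau_{ij}}f_\gamma=\nu_if_{\gamma+e_j}-\nu_jf_{\gamma+e_i}\quad\text{for }|\gamma|\leq m-2\text{ and all }i,j.
\end{equation}
Its \emph{top part} is $\dot f^\sharp:=(f_\beta)_{|\beta|=m-1}$. Let $\W$ be the normed space of Whitney arrays with
\begin{equation}\label{growth}
f_\gamma\in L^1\big(\jb y^{|\gamma|+2-n-m}\sigma\big)
\end{equation}
for all $|\gamma|\leq m-1$. The space $\HWA[\X]$ consists of the Whitney arrays which satisfy \eqref{growth} for
$|\gamma|\leq m-2$ and whose top components lie in $\X$. Its seminorm is
$\|\dot f^\sharp\|_\X:=\sum_{|\beta|=m-1}\|f_\beta\|_\X$.
\end{definition}

We use two kinds of scalar operators. If $b\in\mathscr C^\infty(\R^n\setminus\{0\})$ is odd and homogeneous of degree
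$1-n$, set
\[
\cB g(x):=\int_\Sigma b(x-y)g(y)\,d\sigma(y),\qquad x\notin\Sigma,
\]
and let $B$ be the corresponding principal value operator on $\Sigma$. If $k\in\mathscr C^\infty(\R^n\setminus\{0\})$ is
even and homogeneous of degree $-n$, let $\cB_j,B_j$ correspond to $b_j(z):=-z_jk(z)$, and set
\[
\cK g(x):=\sum_j\cB_j(\nu_jg)(x)=\int_\Sigma\nu(y)\cdot(y-x)k(x-y)g(y)\,d\sigma(y),\qquad Kg:=\sum_jB_j(\nu_jg).
\]
By Euler's identity,
\begin{equation}\label{euler}
\operatorname{div}[z\,k(z)]=0\quad\text{for }z\neq0.
\end{equation}
Let $\M$ be the Hardy--Littlewood maximal operator on $\Sigma$, and let $[w]$ be the characteristic of a Muckenhoupt
weight $w\in A_2(\Sigma,\sigma)$.

\begin{theorem}\label{T:input}
There is $\delta_*\in(0,1)$, depending only on $n$ and the Ahlfors regularity constants, such that
$\|\nu\|_{\rm BMO}<\delta_*$ implies the following.
\begin{enumerate}[label=(\alph*)]
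\item $\Sigma$ is unbounded, and $\Omega_\pm$ are Ahlfors regular {\rm NTA} domains {\rm(}at all scales{\rm)} with
boundary $\Sigma$ and normals $\pm\nu$.
\item If $g\in L^1(\jb y^{1-n}\sigma)$, then $Bg$ and $\cB g|_\pm$ exist a.e., for every aperture, and
\begin{equation}\label{jump}
\tfrac12\big(\cB g|_++\cB g|_-\big)=Bg,\qquad
\cK g|_\pm=\pm\tfrac12\Big(\int_{S^{n-1}}k\,d\mathcal H^{n-1}\Big)g+Kg.
\end{equation}
\item If $[w]\leq A$, then $\|\N_\kappa(\cB g)\|_{L^2(w)}\leq C_\kappa\|g\|_{L^2(w)}$ on either side of $\Sigma$, and
\begin{equation}\label{small}
\|Kg\|_{L^2(w)}+\|[B,\nu_i]g\|_{L^2(w)}\leq C\|\nu\|_{\rm BMO}^{1/2}\|g\|_{L^2(w)}.
\end{equation}
Here $C$ depends only on $n$, $A$, the kernels, and the Ahlfors regularity constants, while $C_\kappa$ also depends on $\kappa$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Vol.~V, Theorem~3.1.5]{GHA}. For (b) and the first bound in (c), see \cite[Vol.~III, Chapter~2]{GHA} and
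\cite[Vol.~IV, Theorem~5.2.2]{GHA}. Estimate \eqref{small} is proved in \cite[Chapter~4]{M5}, with a better modulus than
the square root. It has its origins in \cite{HMT} and, for commutators, in \cite{CRW}.

From now on we assume $\|\nu\|_{\rm BMO}<\delta_*$. By (a), everything in the rest of this section and in \S\ref{S3} applies
equally to $\Omega_-$. We shall use the Divergence Theorem in the form \cite[Vol.~I, Theorem~1.2.1]{GHA}: if a field
$V\in\mathscr C^1(\Omega)$ has a trace, $\N_\kappa V\in L^1(\sigma)$, and $\operatorname{div}V\in L^1(\Omega)$, then
$\int_\Omega\operatorname{div}V\,dx=\int_\Sigma\nu\cdot V|_+\,d\sigma$.

We also need some standard estimates on cones. Let $x\in\Omega$, and let $\hat x\in\Sigma$ be a nearest point. The set
$\{z:x\in\Gamma_\kappa(z)\}$ contains $\Sigma\cap B(\hat x,\kappa d(x))$ and has diameter $\lesssim d(x)$, so its measure is
$\approx d(x)^{n-1}$. Averaging over this set gives, for any two apertures,
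\begin{equation}\label{aperture}
\N_{\kappa'}F\lesssim\M(\N_\kappa F),\qquad|F(x)|\lesssim d(x)^{1-n}\|\N_\kappa F\|_{L^1(\sigma)}.
\end{equation}
By Fubini's theorem it also gives
\begin{equation}\label{strip}
\int_{\Omega\cap\{d\leq t\}}|F|\,dx\lesssim\int_\Sigma\int_{\Gamma_\kappa(z)\cap\{d\leq t\}}
\frac{|F(x)|}{|x-z|^{n-1}}\,dx\,d\sigma(z)\lesssim t\,\|\N_\kappa F\|_{L^1(\sigma)}.
\end{equation}
NTA domains are uniform (see \cite{AHMNT}): any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length $\lesssim|x-y|$
whose points $p$ satisfy $\min\{|p-x|,|p-y|\}\lesssim d(p)$. If $x,y\in\Gamma_\kappa(z)$, the triangle inequality puts this
curve in $\Gamma_{\kappa'}(z)$ for some $\kappa'=\kappa'(\kappa,\Omega)$. Thus for $v\in\mathscr C^1(\Omega)$,
\begin{equation}\label{mvt}
|v(x)-v(y)|\lesssim|x-y|\sup_{\Gamma_{\kappa'}(z)\cap B(z,Cr)}|\nabla v|\qquad\text{if }x,y\in\Gamma_\kappa(z)\cap B(z,r).
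\end{equation}

Finally, we fix smooth cutoffs with values in $[0,1]$. The function $\theta_t$ equals $1$ near $\Sigma$, is supported in
$\{d<t\}$, and satisfies $|\nabla^j\theta_t|\lesssim t^{-j}$. The function $\chi_R(x)=\chi_1(x/R)$ equals $1$ on $B(0,R)$
and is supported in $B(0,2R)$.

\section{Good Spaces and Boundary Traces}\label{S3}

A normed space $\X$ of measurable functions on $\Sigma$ is a \emph{lattice} if $f\in\X$ and $|g|\leq|f|$ imply $g\in\X$ and
$\|g\|_\X\leq\|f\|_\X$. It is a \emph{generalized Banach function space} if it also has the Fatou property and $\Sigma$ is a
countable union of sets whose indicators are in $\X$. Such a space is complete, its K\"othe dual $\X'$ is of the same kind,
and $\X''=\X$ isometrically \cite[Vol.~II, \S5.1]{GHA}.

\begin{definition}
The first level of the \emph{hierarchy of good spaces} consists of the generalized Banach function spaces $\X$ for which
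$\M$ is bounded on $\X$ and on $\X'$, together with the closures of $L^\infty_{\rm comp}$ in these spaces. Any two spaces
$\X,\Y$ of one level contribute to the next level the spaces $\X+\Y$ and $\X\cap\Y$, the closure of $\X\cap\Y$ in $\X$, and
the real interpolation spaces $(\X,\Y)_{\theta,q}$ with $0<\theta<1$ and $1\leq q\leq\infty$.
\end{definition}

Let $\cU:=\bigcup_{w\in A_2}L^2(w)$. This is a vector space, because $[\min\{w_1,w_2\}]\leq[w_1]+[w_2]$. Call a sublinear
operator $T$ on $\cU$ \emph{admissible} if
\[
\|T\|_A:=\sup_{[w]\leq A}\|T\|_{L^2(w)\to L^2(w)}<\infty\quad\text{for every }A\geq1.
\]
The next lemma is proved by Rubio de Francia's method \cite{RdF}. Versions for Banach function spaces are in \cite{CMM} and
\cite[Vol.~II, \S5.2]{GHA}.

\begin{lemma}\label{L:good}
Every good space $\X$ is a Banach lattice which embeds continuously in $L^1(\jb y^{1-n}\sigma)$. There is $A=A(\X)$ such that
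each $f\in\X$ lies in some $L^2(w)$ with $[w]\leq A$, and each admissible $T$ maps $\X$ into $\X$ with norm at most $4\|T\|_A$.
\end{lemma}

\begin{proof}
First let $\X$ be a generalized Banach function space of the first level. Take unit vectors $f\in\X$ and $h\in\X'$. The
embedding follows from $\jb y^{1-n}\lesssim\M h\in\X'$. The functions
\[
\tilde f:=\sum_{j\geq0}\frac{\M^j|f|}{(2\|\M\|_{\X\to\X})^j},\qquad
\tilde h:=\sum_{j\geq0}\frac{\M^j|h|}{(2\|\M\|_{\X'\to\X'})^j}
\]
majorize $|f|$ and $|h|$, have norms at most $2$, and are $A_1$ weights with constants independent of $f,h$. So
$w:=\tilde h/\tilde f$ satisfies $[w]\leq A(\X)$. Both $\|f\|_{L^2(w)}^2$ and $\|h\|^2_{L^2(1/w)}$ are at most
$\int\tilde f\tilde h\,d\sigma\leq4$. Hence $\int|h\,Tf|\,d\sigma\leq4\|T\|_A$, and $\X=\X''$ gives the bound on $T$.

Sublinearity makes $f\mapsto|Tf|$ continuous on $\X$. To treat the closure of $L^\infty_{\rm comp}$, it therefore suffices to
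show that this closure contains $F:=|Tf|$ when $f\in L^\infty_{\rm comp}$. Note that $F$ is square integrable against every
$A_2$ weight. Take $h$, $\tilde h$, $w$ as above. Then $\int F^2|h|\,d\sigma\leq\int F^2\tilde h\,d\sigma<\infty$. By the reverse
H\"older inequality, $w\jb y^\varepsilon\in A_2$ for small $\varepsilon>0$, so also $\int F|h|\log\jb y\,d\sigma<\infty$.
Thus $\rho F\in\X''=\X$, where $\rho:=F+\log\jb y$. The function $F\mathbf 1_{\{\rho\leq R\}}\in L^\infty_{\rm comp}$ is
within $\|\rho F\|_\X/R$ of $F$, as required.

Now suppose that the lemma holds for $\X$ and $\Y$, and put $A:=A(\X)+A(\Y)$. The spaces built from them are Banach lattices
embedded in $\X+\Y$, and each element of $\X+\Y$ lies in some $L^2(\min\{w_1,w_2\})$ with $[w_1]+[w_2]\leq A$. The bound on
$T$ passes to $\X\cap\Y$, and by continuity to its closure. It passes to $\X+\Y$ and to Peetre's $K$-functional because
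$T(f_1+f_2)=\phi|Tf_1|+\phi|Tf_2|$ for some function $\phi$ with $|\phi|\leq1$.
\end{proof}

The embedding shows that $\X_1$ is complete and that $\HWA[\X]\subseteq\W$. Since each $L^2(w)$ with $w\in A_2$ is a good
space, it also gives $\cU\subseteq L^1(\jb y^{1-n}\sigma)$.

We need only a first-order trace lemma, of a type that goes back to \cite{KP}; see also \cite[Vol.~II, Chapter~11]{GHA}.
For $s\geq0$ let $\cE_s$ be the space of continuous $v$ on $\Omega$ with $\N_\kappa(\jb x^{-s}v)\in\cU$. By \eqref{aperture},
it does not depend on $\kappa$. Note that $x\in\Gamma_\kappa(z)$ implies $|z|\leq(2+\kappa)|x|$. So if $v\in\cE_s$ and
$\varphi$ is bounded with bounded support, then $\N_\kappa(\varphi v)\in L^1(\sigma)$, and $\varphi v\in L^1(\Omega)$ by
\eqref{strip}.

\begin{lemma}\label{L:trace}
Let $v\in\mathscr C^1(\Omega)$ with $\nabla v\in\cE_s$. Then $v\in\cE_{s+1}$, and $f:=v|_+$ exists. Its tangential
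derivatives are locally integrable, and
\begin{equation}\label{tanbound}
|\partial_{\tau_{ij}}f(z)|\leq C\limsup_{\Gamma_\kappa(z)\ni x\to z}|\nabla v(x)|\quad\text{for a.e. }z,
\end{equation}
with $C$ independent of $v$. If $\nabla v$ has a trace, then
\begin{equation}\label{tan}
\partial_{\tau_{ij}}f=\nu_i(\partial_jv)|_+-\nu_j(\partial_iv)|_+.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mvt}, $v$ is Lipschitz near the vertex of almost every cone, so $f$ exists.

To show $v\in\cE_{s+1}$, choose corkscrew points $a_r\in\Omega\cap B(0,r)$ with $d(a_r)\approx r$, for $r=1,2,4,\dots$.
For this part we may take $\kappa$ so large that $a_r,a_{2r}\in\Gamma_\kappa(z)$ whenever $|z|<r$. The function
$\Phi:=\N_{\kappa'}(\jb x^{-s}\nabla v)$ lies in some $L^2(w)$, and \eqref{mvt} gives
\begin{equation}\label{chain}
|v(x)-v(a_r)|\lesssim r^{s+1}\Phi(z)\quad\text{if }|z|<r,\ x\in\Gamma_\kappa(z),\ |x|<2r.
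\end{equation}
Since $w\in A_\infty$, there is $\varepsilon\in(0,1)$ with $\int_{|z|<r}w\,d\sigma\gtrsim r^{2\varepsilon}$. Hence
$\inf_{|z|<r}\Phi\lesssim r^{-\varepsilon}$. Taking $x=a_{2r}$ in \eqref{chain} and summing over dyadic scales, we get
$|v(a_r)|\lesssim r^{s+1-\varepsilon}$. Using \eqref{chain} again with $r\approx\jb x$ yields
\[
\N_\kappa(\jb x^{-s-1}v)(z)\lesssim\Phi(z)+\jb z^{-\varepsilon}.
\]
The last term is square integrable against the $A_2$ weight $\jb z^{1-n+\varepsilon}$. So $v\in\cE_{s+1}$.

Now let $\kappa$ be arbitrary, and let $L(z)$ be the upper limit in \eqref{tanbound}; then $L\in L^1_{\rm loc}(\sigma)$.
Given $\varphi\in\mathscr C_c^\infty(\R^n)$, put $\psi:=\theta_t\varphi$. The Divergence Theorem for the field
$v(e_i\partial_j\psi-e_j\partial_i\psi)$, followed by \eqref{strip}, gives
\[
\Big|\int_\Sigma f\,\partial_{\tau_{ij}}\varphi\,d\sigma\Big|
=\Big|\int_\Omega(\partial_iv\,\partial_j\psi-\partial_jv\,\partial_i\psi)\,dx\Big|
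\leq C\int_\Sigma\N_\kappa\big(\mathbf 1_{\{d<t\}}(|\varphi|+t|\nabla\varphi|)\nabla v\big)\,d\sigma.
\]
As $t\to0$, the right side tends to $C\int|\varphi|L\,d\sigma$ by dominated convergence. The duality between
$L^1(L\sigma)$ and $L^\infty(L\sigma)$ now shows that $\partial_{\tau_{ij}}f$ is a function satisfying \eqref{tanbound}.

Finally, apply \eqref{tanbound} to $v(x)-a\cdot x$, whose gradient is in $\cE_{s+1}$, for all $a$ in a countable dense subset
of $\mathbb C^n$. Letting $a\to(\nabla v)|_+(z)$ gives \eqref{tan}.
\end{proof}

Apply the lemma successively to the derivatives of order $m-2,\dots,0$ of a function $u\in\mathscr C^{m-1}(\Omega_\pm)$.
The conclusion is that
\begin{equation}\label{Tr}
\text{if $\N_\kappa(\nabla^{m-1}u)\in\cU$ and $\nabla^{m-1}u$ has a trace, then $\Tr_\pm u\in\W$.}
\end{equation}
The lemma also lets us differentiate $Kg$. The resulting commutator formula is modeled on the one for double layers in
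\cite{HMT}.

\begin{lemma}\label{L:K}
Let $\Y$ be a good space. On either side of $\Sigma$,
\begin{equation}\label{NK}
\|\N_\kappa(\cK g)\|_\Y\lesssim\|g\|_\Y,\qquad\|\N_\kappa(\nabla\cK g)\|_\Y\lesssim\|g\|_{\Y_1}.
\end{equation}
If $K$ and all $[B_j,\nu_i]$ have norm at most $\varepsilon$ on $\Y$, then $K$ has norm at most $C_n\varepsilon$ on $\Y_1$.
\end{lemma}

\begin{proof}
By \eqref{euler}, $\partial_{x_\ell}\sum_j\nu_j(y)b_j(x-y)=-\sum_j\partial_{\tau_{j\ell}(y)}[b_j(x-y)]$. For $g\in\Y_1$,
insert $\chi_R$, integrate by parts, and let $R\to\infty$ to obtain
\begin{equation}\label{gradK}
\partial_\ell\cK g=\sum_j\cB_j(\partial_{\tau_{j\ell}}g).
\end{equation}
The operators $g\mapsto\N_\kappa(\cB_jg)$ are admissible, so Lemma~\ref{L:good} gives \eqref{NK}. Moreover, $\nabla\cK g$ has
traces, so \eqref{tan} applies to $\cK g$ on both sides of $\Sigma$.

For the particular kernel $k_0$ we have $g=\cK g|_+-\cK g|_-$. Therefore
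$\partial_{\tau_{j\ell}}g=\nu_jh_\ell-\nu_\ell h_j$ for some vector field $h$. We may remove the normal component of $h$,
after which $h_\ell=\sum_j\nu_j\partial_{\tau_{j\ell}}g$ and $\|h_\ell\|_\Y\leq\|g\|_{\Y_1}$.

For a general kernel, \eqref{gradK} now reads $\partial_\ell\cK g=\cK h_\ell-\sum_j\cB_j(\nu_\ell h_j)$. Average
\eqref{tan} over the two sides and use \eqref{jump}:
\[
\partial_{\tau_{i\ell}}Kg=\nu_iKh_\ell-\nu_\ell Kh_i-\sum_j\big(\nu_i[B_j,\nu_\ell]-\nu_\ell[B_j,\nu_i]\big)h_j.
\]
This proves the last assertion.
\end{proof}

\section{The Multi-Layer Operator and Its Generating Function}\label{S4}

By Taylor's theorem, the expression in braces in \eqref{frakD} and all its $x$-derivatives are $O(\jb y^{|\gamma|+2-n-m})$
as $y\to\infty$, locally uniformly in $x$. So for $\dot g\in\W$ the function $\fD\dot g$ is smooth off the support of
$\dot g$, and its derivatives at each $x\notin\Sigma$ depend continuously on $\dot g\in\W$. Those of order at most $m-2$
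vanish at $x_*$. Also $\Delta^m\fD\dot g=0$ off $\Sigma$. Indeed, each component of $F_\gamma$ is a harmonic function $h$
times a polynomial $P$ of degree less than $m$, and $\Delta(hP)=2\nabla h\cdot\nabla P+h\Delta P$ lowers that degree.

As in \cite{AMMM}, we truncate arrays by setting
$(\chi_R\dot g)_\gamma:=\sum_{\eta\leq\gamma}\binom\gamma\eta(\partial^{\gamma-\eta}\chi_R)g_\eta$. The product rule shows
that this preserves \eqref{CC}. Since $|\partial^\alpha\chi_R(y)|\lesssim\jb y^{-|\alpha|}$ for $R\geq1$, dominated convergence
gives $\chi_R\dot g\to\dot g$ in $\W$. When $\dot g$ has compact support, $\fD\dot g$ differs by a polynomial of degree at
most $m-2$ from
\[
\cD_m\dot g(x):=-\sum_{|\gamma|\leq m-1}\int_\Sigma\nu(y)\cdot F_\gamma(x-y)g_\gamma(y)\,d\sigma(y).
\]

Let $\xi=(\xi_1,\dots,\xi_n)$ be indeterminates. For a polynomial $p=\sum_{|\gamma|\leq m-1}p_\gamma(y)\xi^\gamma$ whose
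coefficients are smooth near $\Sigma$, define
\[
\dot g[p]:=\sum_\gamma p_\gamma g_\gamma,\qquad D_jp:=\partial_{y_j}p+\xi_jp.
\]
We use the same bracket when the coefficients contain factors $\nu_i$. The operators $D_j$ commute. For a compactly
supported Whitney array, \eqref{CC} says that
\begin{equation}\label{CC2}
\int_\Sigma\dot g[\nu_iD_jp-\nu_jD_ip]\,d\sigma=0\quad\text{whenever }\deg_\xi p\leq m-2.
\end{equation}
The proof of the next lemma uses the classical homotopy formula for the Koszul complex.

\begin{lemma}\label{L:flux}
Let $\dot g$ be a compactly supported Whitney array on the boundary $\Sigma$ of any Ahlfors regular domain. If
$V=(V_1,\dots,V_n)$ consists of polynomials as above and $D\cdot V=0$, then $\int_\Sigma\dot g[\nu\cdot V]\,d\sigma=0$.
\end{lemma}

\begin{proof}
Suppose that $V$ has degree at most $\ell\leq m-1$ in $\xi$, and let $W$ be its part of degree $\ell$. The terms of degree
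$\ell+1$ in $D\cdot V=0$ give $\xi\cdot W=0$. If $\ell=0$, this forces $V=0$. Otherwise set
\[
p_{ij}:=\frac{\partial_{\xi_j}W_i-\partial_{\xi_i}W_j}{\ell+1},\qquad V_i':=\sum_jD_jp_{ij}.
\]
Since $p_{ij}=-p_{ji}$, we have $D\cdot V'=0$, and $\int\dot g[\nu\cdot V']\,d\sigma=0$ by \eqref{CC2}. Euler's identity and
$\xi\cdot W=0$ give $\sum_j\xi_jp_{ij}=W_i$. So $V-V'$ has degree at most $\ell-1$, and we conclude by induction on $\ell$.
\end{proof}

\begin{theorem}\label{T:key}
If $\dot g\in\W$, then $u=\fD\dot g$ satisfies \eqref{key} at every $x\notin\Sigma$. The kernels \eqref{kernel} have all the
properties listed in Theorem~\ref{main}(iii).
\end{theorem}

\begin{proof}
By truncation, we may assume that $\dot g$ has compact support and replace $\fD$ by $\cD_m$. Fix $x\notin\Sigma$, and write
\[
z:=x-y,\qquad t:=z\cdot\xi,\qquad E(t):=\sum_{j<m}\frac{t^j}{j!}=\sum_{|\gamma|\leq m-1}\frac{z^\gamma\xi^\gamma}{\gamma!}.
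\]
Then $D=\xi-\nabla_z$ and $\cD_m\dot g(x)=-\int_\Sigma\dot g[\nu\cdot z\,k_0E(t)]\,d\sigma$. By \eqref{euler},
\begin{equation}\label{divE}
D\cdot\big(z\,k_0E(t)\big)=k_0\,t\,\big(E(t)-E'(t)\big)=\frac{k_0\,t^m}{(m-1)!}.
\end{equation}
If $|\lambda|=m-1$, then $\partial_z^\lambda$ of the right side is divisible by $t$. Explicitly, Leibniz's rule gives
\begin{equation}\label{leibniz}
\partial_z^\lambda\Big[\frac{k_0\,t^m}{(m-1)!}\Big]=t\,q_\lambda,\qquad
q_\lambda:=\sum_{\mu\leq\lambda}\frac m{|\mu|+1}\binom\lambda\mu(\partial^\mu k_0)\frac{t^{|\mu|}}{|\mu|!}\,\xi^{\lambda-\mu}
=\sum_{|\beta|=m-1}k_{\lambda\beta}(z)\xi^\beta.
\end{equation}
The coefficients $k_{\lambda\beta}$ are visibly smooth, even, and homogeneous of degree $-n$. So \eqref{euler} gives
$D\cdot(z\,q_\lambda)=t\,q_\lambda$. As $D$ commutes with $\partial_z^\lambda$, the field
\[
V:=\partial_z^\lambda\big[z\,k_0E(t)\big]-z\,q_\lambda
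\]
satisfies $D\cdot V=0$. The conclusion of Lemma~\ref{L:flux} for this field is exactly \eqref{key}.

This argument for $\cD_m$ is valid in the unit ball as well. There, let $\dot g$ be the array of derivatives of
$P(x):=x^\beta/\beta!$, where $|\beta|=m-1$. Taylor's formula gives $\dot g[E(t)]=P(x)$, so $\cD_m\dot g=P\,\cD_11=P$ in the
ball. Formula \eqref{key} at $x=0$ then reads $\delta_{\lambda\beta}=\int_{S^{n-1}}k_{\lambda\beta}\,d\mathcal H^{n-1}$.

Finally, \eqref{kernel} shows that $z_jk_{\lambda\beta}(z)=|z|^{2-n-2m}Q(z)=|z|^{2m-n}Q(z/|z|^2)$ for a homogeneous polynomial
$Q$ of degree $2m-1$. Since $\Delta^mQ=0$, the first part of \eqref{props} follows from the classical Kelvin identity
$\Delta^m[|z|^{2m-n}Q(z/|z|^2)]=|z|^{-n-2m}(\Delta^mQ)(z/|z|^2)$; see \cite[Chapter~6]{GGS}.
\end{proof}

We remark that the coefficients $m\,k_0(z)z^\alpha/\alpha!$, $|\alpha|=m$, on the right of \eqref{divE} are the kernels in
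Sobolev's representation of a test function by its derivatives of order $m$. That formula suggested the proof above.

\begin{proposition}\label{P:jump}
For every $\dot g\in\W$ the traces $\Tr_\pm\fD\dot g$ exist, and $\Tr_+\fD\dot g-\Tr_-\fD\dot g=\dot g$.
\end{proposition}

\begin{proof}
The function $\fD\dot g-\cD_m(\chi_R\dot g)$ is smooth across $\Sigma\cap B(0,R)$. It therefore suffices to treat
$\cD_m\dot g$ for compactly supported $\dot g$. Fix $\gamma$ with $\ell:=|\gamma|\leq m-1$. The terms of $\cD_m\dot g$ that
contain $g_\eta$ with $|\eta|\leq\ell$ add up to $\cD_{\ell+1}\{g_\eta\}_{|\eta|\leq\ell}$. By Theorem~\ref{T:key}, with
$\ell+1$ in place of $m$, and by \eqref{jump}, the derivative $\partial^\gamma$ of this sum jumps by $g_\gamma$.

After differentiation, the remaining terms have kernels that are $O(|x-y|^{2-n})$ on bounded sets. If $x$ is in a cone with
vertex $z\in\Sigma$, on either side, then $|z-y|\leq(2+\kappa)|x-y|$ for $y\in\Sigma$. Moreover,
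$\int|z-y|^{2-n}|g_\eta(y)|\,d\sigma(y)<\infty$ for a.e.\ $z$, by Fubini's theorem. By dominated convergence, these terms have
the same trace from both sides.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{main}]
The geometric assertion is Theorem~\ref{T:input}(a). Let $\boldsymbol{\cK}$ and $\mathbf K$ be the matrices of operators
$\cK$ and $K$ with kernels $k_{\lambda\beta}$. By Theorem~\ref{T:key} and \eqref{jump},
\begin{equation}\label{top}
\nabla^{m-1}\fD\dot g=\boldsymbol{\cK}\dot g^\sharp,\qquad(\boldsymbol{\cK}h)|_-=-\big(\tfrac12I-\mathbf K\big)h.
\end{equation}
Put $A:=A(\X)$, and let $\Y$ denote either $\X$ or any $L^2(w)$ with $[w]\leq A$. By \eqref{small} and
Lemmas~\ref{L:good} and \ref{L:K}, we can choose $\delta\leq\delta_*$, with the stated dependence, so that $\mathbf K$ has norm
at most $1/4$ on tuples from $\Y$ and on tuples from $\Y_1$, for all these $\Y$. Then $\frac12I-\mathbf K$ has norm at most
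$3/4$ on each of these spaces.

\medskip\noindent
\textbf{Step one: existence.}
Let $Z$ be $\Y$ or $\Y_1$, and let $\dot f\in\HWA[Z]$. We claim that $\Tr_+\fD\dot g=\dot f$ has exactly one solution
$\dot g\in\HWA[Z]$, and that $\|\dot g^\sharp\|_Z\leq4\|\dot f^\sharp\|_Z$. By Proposition~\ref{P:jump}, the equation is
equivalent to
\begin{equation}\label{fixed}
\dot g=\dot f-\Tr_-\fD\dot g.
\end{equation}
By \eqref{Tr}, \eqref{NK}, and \eqref{top}, the right side is again in $\HWA[Z]$, and its top part is
$\dot f^\sharp+(\frac12I-\mathbf K)\dot g^\sharp$. So the top part of any solution must be the unique fixed point $h$ of the
contraction $h\mapsto\dot f^\sharp+(\frac12I-\mathbf K)h$. This fixed point satisfies $\|h\|_Z\leq4\|\dot f^\sharp\|_Z$.
Since $\Omega_-$ is connected, at most one function $v\in\mathscr C^{m-1}(\Omega_-)$ satisfies
\begin{equation}\label{ext}
\nabla^{m-1}v=\boldsymbol{\cK}h\ \text{ in }\Omega_-,\qquad\partial^\gamma v(x_*)=0\ \text{ for }|\gamma|\leq m-2.
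\end{equation}
Any array with top part $h$ has $\fD\dot g=v$ in $\Omega_-$. Hence \eqref{fixed} has at most one solution.

To produce one, set $\dot g_0:=0$ and $\dot g_{j+1}:=\dot f-\Tr_-\fD\dot g_j$. Then $\dot g_j^\sharp\to h$ in $Z$, hence in
$L^1(\jb y^{1-n}\sigma)$. So $\nabla^{m-1}\fD\dot g_j\to\boldsymbol{\cK}h$ locally uniformly in $\Omega_-$. Integrating along
paths from $x_*$, we see that $\fD\dot g_j$ converges in $\mathscr C^{m-1}_{\rm loc}(\Omega_-)$ to a function $v$ satisfying
\eqref{ext}. By \eqref{Tr}, the array $\dot g:=\dot f-\Tr_-v$ belongs to $\W$. Its top part is
$\dot f^\sharp+(\frac12I-\mathbf K)h=h$. Thus $\fD\dot g=v$ in $\Omega_-$, and \eqref{fixed} holds. This proves the claim.

For $Z=\X$, the claim, \eqref{NK}, and Theorem~\ref{T:key} show that $u:=\fD\dot g$ solves \eqref{DP} and satisfies
(i)--(iii). For $Z=\Y_1$ we obtain a polyharmonic function $u=\fD\dot g$ with
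\begin{equation}\label{RP}
\Tr_+u=\dot f,\qquad\|\N_\kappa(\nabla^{m-1}u)\|_\Y+\|\N_\kappa(\nabla^mu)\|_\Y\lesssim\|\dot f\|_{\HWA[\Y_1]}.
\end{equation}

\medskip\noindent
\textbf{Step two: uniqueness.}
We use the familiar duality with the Regularity problem (cf.\ \cite{FJR,DKV,PV}), with a test function in place of the
fundamental solution. Let $u$ solve \eqref{DP} with $\dot f=0$. By Lemma~\ref{L:good}, $\N_\kappa(\nabla^{m-1}u)\in L^2(w)$
for some $w$ with $[1/w]=[w]\leq A$. By Lemma~\ref{L:trace}, $u\in\cE_{m-1}$, so $u$ is integrable on bounded subsets of
$\Omega$. It suffices to prove that
\begin{equation}\label{goal}
\int_\Omega u\,\Delta^m\varphi\,dx=0\quad\text{for all }\varphi\in\mathscr C_c^\infty(\R^n).
\end{equation}
Indeed, the extension of $u$ by zero is then polyharmonic in $\R^n$, hence real analytic. As it vanishes in $\Omega_-$, it
vanishes identically.

Solve \eqref{RP} with $\Y=L^2(1/w)$ and datum $\Tr_+\varphi$, and subtract the solution from $\varphi$. This gives a
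function $G$ with
\[
\Delta^mG=\Delta^m\varphi\ \text{ in }\Omega,\qquad\Tr_+G=0,\qquad\N_\kappa(\nabla^mG)\in L^2(1/w).
\]
Put $U:=\sum_{j<2m}d^{\,j+1-m}|\nabla^ju|$. Interior estimates give $U(x)\lesssim d(x)^{1-m}\sup_{B(x,d(x)/2)}|u|$.
Since $\Tr_+G=\Tr_+u=0$, we may apply \eqref{mvt} with $y\to z$ repeatedly, $m$ times for $G$ and $m-1$ times for $u$,
enlarging the aperture each time. Together with \eqref{aperture}, this yields, a.e.\ on $\Sigma$ and for $0<t\leq\infty$,
\[
\N_\kappa(d^{-m}G)\lesssim\M\N_\kappa(\nabla^mG),\qquad
\N_\kappa(\mathbf 1_{\{d<t\}}U)\lesssim\M\N_\kappa(\mathbf 1_{\{d<Ct\}}\nabla^{m-1}u).
\]
The last expression tends to $0$ in $L^2(w)$ as $t\to0$, because $(\nabla^{m-1}u)|_+=0$. By Cauchy--Schwarz,
$F:=d^{-m}|G|\,U$ satisfies $\N_\kappa F\in L^1(\sigma)$, and the first of the following limits holds:
\begin{equation}\label{tails}
\lim_{t\to0}\|\N_\kappa(\mathbf 1_{\{d<t\}}F)\|_{L^1(\sigma)}=0,\qquad
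\lim_{R\to\infty}\|\N_\kappa(\mathbf 1_{\{|x|\geq R\}}F)\|_{L^1(\sigma)}=0.
\end{equation}
The second follows by dominated convergence, since $F\lesssim d^{1-n}$ by \eqref{aperture}, so that $F\to0$ at infinity in
each cone.

Let $\eta:=(1-\theta_t)\chi_R$, regarded as an element of $\mathscr C_c^\infty(\Omega)$. For $j\geq1$,
\[
d^{\,j-1}|\nabla^j\eta|\lesssim\rho:=t^{-1}\mathbf 1_{\{d<t\}}+R^{-1}\mathbf 1_{\{R\leq|x|\leq2R\}}.
\]
Since $\Delta^mu=0$, it follows that $|\Delta^m(\eta u)|\lesssim\sum_{j=1}^{2m}|\nabla^j\eta||\nabla^{2m-j}u|\lesssim\rho\,d^{-m}U$.
Therefore
\[
\Big|\int_\Omega\eta u\,\Delta^m\varphi\,dx\Big|=\Big|\int_\Omega G\,\Delta^m(\eta u)\,dx\Big|\lesssim\int_\Omega\rho F\,dx.
\]
By \eqref{strip} and \eqref{tails}, the right side tends to $0$ as $t\to0$ and $R\to\infty$. This proves \eqref{goal}.

\medskip\noindent
\textbf{Step three: regularity.}
Let $\dot f\in\HWA[\X_1]$. By uniqueness, the solution and density found in Step one for $Z=\X_1$ coincide with those for
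$Z=\X$. So $\dot g\in\HWA[\X_1]$ with the asserted bound, and \eqref{RP} holds with $\Y=\X$.

Conversely, suppose that the solution of \eqref{DP} has $\N_\kappa(\nabla^mu)\in\X$. For $|\beta|=m-1$ we have
$|f_\beta|\leq\N_\kappa(\nabla^{m-1}u)$, and \eqref{tanbound} applied to $\partial^\beta u$ gives
$|\partial_{\tau_{ij}}f_\beta|\lesssim\N_\kappa(\nabla^mu)$. As $\X$ is a lattice, $\dot f\in\HWA[\X_1]$, and the remaining
inequality in \eqref{reg} follows. This proves (iv) and the assertions about the Regularity problem.
\end{proof}

\end{document}
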